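\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Real threefolds with large first Betti number]{Real threefolds with large first Betti number via toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest first Betti number of the real locus of a double solid branched along a surface of degree $2k$. To leading order, the Hodge number $h^{2,1}$ is $\frac{23}{6}k^3$ and the Smith--Thom upper bound is $4k^3$. We construct real double solids with first Betti number $\frac{95}{24}k^3+o(k^3)$. Their branch surfaces are asymptotically maximal, and the defining polynomial has the same sign on $31/32$ of the complementary regions. The main ingredient is a polynomial supported on a tetrahedron of lattice height two, whose spheres bound regions of a single sign. As an application we obtain real hypersurfaces of degree $d$ in $\PP^4$ with first Betti number at least $\frac{23}{48}d^4-o(d^4)$, the upper bound being $\frac12d^4$. Whether the two upper bounds are sharp remains open.
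\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Harnack \cite{Ha} found the largest number of components of a real plane curve of given degree. In higher dimension one asks for the largest value of each mod $2$ Betti number of the real locus, both for hypersurfaces $X\subset\PP^n$ of degree $d$ and for double covers $Y\to\PP^n$ branched in degree $2k$. Bihan \cite{Bi} proved that the limits
\[
\zeta_{i,n}=\lim_{d\to\infty}\frac{\max b_i(\RR X)}{d^n},\qquad
\delta_{i,n}=\lim_{k\to\infty}\frac{\max b_i(\RR Y)}{k^n}
\]
exist, where the maxima run over nonsingular real varieties. For $n\le2$ they are known, by the work of Harnack and Brugall\'e \cite{Br}. Their determination for $n\ge3$ is an open problem.

This article concerns the first Betti number of threefolds, that is, the constants $\delta_{1,3}$ and $\zeta_{1,4}$. The Smith--Thom inequality and Poincar\'e duality give
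\begin{equation}\label{Eq: upper bounds}
\delta_{1,3}\le4,\qquad \zeta_{1,4}\le\tfrac12 .
\end{equation}
The Euler characteristic of a closed three-manifold vanishes, so no inequality of Comessatti type improves these bounds. To approach them one needs threefolds with nearly maximal total Betti number and few components. The natural point of comparison is the Hodge number $h^{2,1}$, whose leading coefficient is $23/6$ for double solids and $11/24$ for hypersurfaces.

The real locus of a double solid $w^2=f$ has as many components as the region $\{f\ge0\}\subset\RR\PP^3$, provided that $f$ changes sign. We therefore look for nearly maximal surfaces with almost all complementary regions of one sign.

\begin{theorem}[= Theorem \ref{Thm: surfaces}]
For even $d$ there are nonsingular real surfaces $X=\{f=0\}\subset\PP^3$ of degree $d$ with $b_*(\RR X)=d^3+o(d^3)$ and
\[
b_0(\{f\le0\})=\tfrac{31}{192}\,d^3+o(d^3),\qquad
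b_0(\{f\ge0\})=\tfrac{1}{192}\,d^3+o(d^3).
\]
\end{theorem}

For nearly maximal plane curves, Petrovsky's inequality forces each sign to occur on at least $1/8$ of the regions. The standard maximal surfaces come from degenerations in which the Newton simplex is cut along all horizontal lattice planes. Each of these layers carries a plane curve, and the layers of even height inherit Petrovsky's restriction.

Our degeneration does not cut along the whole of an even layer. Half of the layer lies inside a tetrahedron, the join of two segments in the neighbouring odd layers. On this tetrahedron we find a polynomial whose spheres, apart from a lower order number, all bound negative regions (Proposition \ref{Prop: T}). The other half of the layer carries Brugall\'e's curves. Passing to the double cover gives our main result.

\begin{theorem}[= Theorem \ref{Thm: double solids}]
There are nonsingular real double solids $Y$, branched in degree $2k$, with
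\[
b_1(\RR Y)=\tfrac{95}{24}\,k^3+o(k^3),\qquad b_0(\RR Y)=\tfrac1{24}\,k^3+o(k^3).
\]
In particular $95/24\le\delta_{1,3}\le4$.
\end{theorem}

Double solids occur as pieces of hypersurfaces in $\PP^4$ that are close to a double hypersurface. In \S\ref{Sect: P4} we use this to prove the following.

\begin{theorem}[= Theorem \ref{Thm: P4}]
We have $23/48\le\zeta_{1,4}\le1/2$.
\end{theorem}

We do not determine either constant. The two theorems close three quarters and one half, respectively, of the gap between the Hodge number and the bound \eqref{Eq: upper bounds}.

\textbf{Related work:}
Maximal surfaces of every degree were constructed by Viro \cite{V1}. Itenberg \cite{It} obtained them by cutting the simplex into layers and filling the space between layers with cones and joins of segments. Itenberg and Viro \cite{IV} extended this to asymptotically maximal hypersurfaces in all dimensions, which gives $\zeta_{1,4}\ge11/24$. By Renaudineau--Shaw \cite{RS}, primitive patchworking cannot do better.

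The closest earlier work is that of Arnal \cite{Ar}, who inserts arbitrary hypersurfaces into the layers and so exceeds the Hodge numbers. Applied to Brugall\'e's curves and surfaces, this method yields $\delta_{1,3}\ge47/12$ (see Remark \ref{Rem: comparison}) and $\zeta_{1,4}\ge15/32$. We know of no better published bounds. Example \ref{Ex: O}, Example \ref{Ex: Brugalle} and Lemma \ref{Lem: join} treat the pieces that already occur in \cite{It,IV,Ar}.

Further maximal hypersurfaces in $\PP^4$ are constructed by Demory \cite{De}. Surfaces that are quadratic in one variable are studied by Renaudineau \cite{Re}, with the aim of maximizing their own first Betti number. The number of components of a maximal threefold also enters the lower bounds of Kharlamov--R\u asdeaconu \cite{KR} for the deficiency of its Hilbert square.

Proposition \ref{Prop: patchworking} is an elementary part of Viro's patchworking theorem \cite{V2}, and Proposition \ref{Prop: doubling} is a form of Bihan's doubling construction \cite{Bi}. We include proofs of the versions that we need.

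\emph{Conventions.}
Polynomials have real coefficients. Homology has coefficients in $\ZZ/2\ZZ$, and $b_*$ is the sum of the Betti numbers. We use Smith's inequality: the fixed locus of a smooth involution of a closed manifold $M$ has total Betti number at most $b_*(M)$. For complex conjugation this is the Smith--Thom inequality, see \cite{DK}. Inequalities between vectors, or between polynomials in $s$, hold coefficient by coefficient. For $t>0$ and $\gamma\in\RR^n$ we put $t^\gamma x=(t^{\gamma_1}x_1,\dots,t^{\gamma_n}x_n)$.

\section{Real loci of toric degenerations}\label{Sect: generalities}

\subsection{Generalities on truncations}

A Laurent polynomial $F$ in $n$ variables is \emph{regular} if $0$ is a regular value of $F\colon(\RR^*)^n\to\RR$. Its zero set in $(\RR^*)^n$ is denoted $Z(F)$. By Sard's theorem, a Laurent polynomial becomes regular after a small generic change of any one coefficient.

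\begin{definition}
Let $F$ be regular in three variables. Let $g(F)$ be the genus of the orientable surface $Z(F)$, that is, half the rank of the intersection form on $H_1(Z(F))$. Let $c_-(F)$ and $c_+(F)$ be the numbers of compact components of the subsets $\{F\le0\}$ and $\{F\ge0\}$ of $(\RR^*)^3$. We put
\[
v(F)=\big(g(F),\,c_-(F),\,c_+(F)\big).
\]
\end{definition}

The vector $v(F)$ is unchanged by invertible monomial substitutions and by multiplication with the square of a monomial.

It is also carried by a compact set $K\subset(\RR^*)^3$, in the following sense. Choose a compact subsurface of $Z(F)$ of genus $g(F)$. Enlarge the compact components of $\{F\le0\}$ by disjoint collars, do the same for $\{F\ge0\}$, and let $K$ be a compact neighbourhood of all these sets. Suppose that $F'$ is sufficiently $C^1$-close to $F$ on $K$. Then the zero set of $F'$ contains a nearby copy of the subsurface. Moreover each enlarged component contains a compact component of the same sign for $F'$, because $F'$ has that sign at an interior point and the opposite sign on the boundary.

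\begin{proposition}\label{Prop: patchworking}
Consider finitely many terms $c_ax^{m_a}$, with exponents $m_a\in\ZZ^3$ and weights $\nu_a\in\RR$. Let $\ell_1,\dots,\ell_r$ be affine functions on $\RR^3$ with distinct linear parts, such that $\ell_i(m_a)\le\nu_a$ for all $i$ and $a$. Assume that the truncations
\[
F_i=\sum_{\ell_i(m_a)=\nu_a}c_ax^{m_a}
\]
are regular. Then there is a regular $F$, with exponents among the $m_a$, such that $v(F)\ge\sum_iv(F_i)$.
\end{proposition}

\begin{proof}
Put $F_t=\sum_ac_at^{\nu_a}x^{m_a}$ and write $\ell_i(m)=\langle\gamma_i,m\rangle+\kappa_i$. As $t\to0^+$,
\[
t^{-\kappa_i}F_t(t^{-\gamma_i}x)=\sum_ac_at^{\nu_a-\ell_i(m_a)}x^{m_a}\longrightarrow F_i(x).
\]
Let $K_i$ be a compact set carrying $v(F_i)$. Since the $\gamma_i$ are distinct, the sets $t^{-\gamma_i}K_i$ are pairwise disjoint for small $t$. Thus their contributions add up. Fix a small $t$ and perturb one coefficient of $F_t$ to make it regular.
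\end{proof}

For integral weights, $F_t$ defines a family of surfaces in a toric degeneration. The proposition records only the parts of the real locus that tend to open torus orbits of the central fibre.

\subsection{Real double solids}

Let $f$ be a form of even degree $2k$ in four variables that defines a nonsingular surface $X$. The associated double solid is $Y=\{w^2=f\}\subset\PP(1,1,1,1,k)$.

\begin{lemma}\label{Lem: double solid}
If $\RR X\ne\emptyset$, then $b_0(\RR Y)=b_0(\{f\ge0\})$ and
\[
b_1(\RR Y)\ge\tfrac12b_*(\RR X)-b_0(\{f\ge0\}).
\]
\end{lemma}

\begin{proof}
The closed three-manifold $\RR Y$ is a double cover of $\{f\ge0\}$, folded along the boundary $\RR X$. Each component of $\{f\ge0\}$ has a boundary point, so its preimage is connected. The involution $w\mapsto-w$ of $\RR Y$ has fixed locus $\RR X$. Smith's inequality and Poincar\'e duality now give $b_*(\RR X)\le2b_0(\RR Y)+2b_1(\RR Y)$.
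\end{proof}

\section{Real loci over three tetrahedra}\label{Sect: pieces}

In this section $N\ge4$ is an even integer, and asymptotic notation refers to $N\to\infty$. We construct three Laurent polynomials $G_O$, $G_T$ and $G_W$ in the variables $x,y,u$.

\subsection{Polynomials quadratic in one variable}

Let $A$, $B$, $C$ be polynomials in $x,y$ of degree at most $2N$. Assume that each of $A$ and $C$ is nonzero and depends on at most one variable. Put
\[
G=A\,u^{-1}+B+C\,u,\qquad \Delta=B^2-4AC.
\]
We call the compact components of $\{\Delta\le0\}\subset(\RR^*)^2$ \emph{holes}, and the compact components of $\{\Delta\ge0\}\subset(\RR^*)^2$ \emph{islands}.

\begin{lemma}\label{Lem: quadratic}
Assume that $\Delta$ is regular and that $A,B,C$ have no common zero in $(\RR^*)^2$. Then $G$ is regular, and the following hold.
\begin{enumerate}
\item If there are $\eta$ holes, then $g(G)\ge\eta-O(N)$.
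\item Over every island on which $A>0$ and $C>0$ lies a compact component of $\{uG\le0\}$. The same set is a component of $\{G\le0\}$ if $B<0$ on the island, and of $\{G\ge0\}$ if $B>0$ on the island.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat Z\subset(\RR^*)^2\times\RR\PP^1$ be the surface defined by the homogenized equation $Cu^2+Bu+A=0$. Since $A,B,C$ have no common zero, the function $w=2Cu+B=-2A/u-B$ identifies $\widehat Z$ with the nonsingular surface $\{w^2=\Delta\}$. In particular $G$ is regular, and $\widehat Z$ is the double of $\{\Delta\ge0\}$ along its boundary.

(1) The outer boundary circle of a hole is an inner boundary circle of a component $D$ of $\{\Delta\ge0\}$. Suppose that $D$ has $\eta_D$ such circles. The double of $D$ stays connected when it is cut along all but one of them. If $D$ is compact, it also has an outer boundary circle, and we may cut along all $\eta_D$. Hence the double has genus at least $\eta_D-1$, and at least $\eta_D$ if $D$ is compact.

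By B\'ezout's theorem the curve $\Delta=0$ has $O(N)$ noncompact branches in $(\RR^*)^2$. So there are $O(N)$ noncompact components $D$, and $\widehat Z$ has genus at least $\eta-O(N)$.

The surface $Z(G)$ is obtained from $\widehat Z$ by removing the loci $u=0$ and $u=\infty$. These project bijectively to $\{A=0\}$ and $\{C=0\}$, so they consist of at most $8N$ disjoint properly embedded arcs. Removing one such arc lowers the genus by at most one.

(2) On such an island $B$ does not vanish, and both roots of $Cu^2+Bu+A$ have the sign of $-B$. The set of points between the two roots is therefore a compact subset of $(\RR^*)^3$. Its boundary lies in $Z(G)$, and $uG<0$ in its interior. There the sign of $G$ is that of $B$.
\end{proof}

\subsection{Examples from plane curves}

An oval of a nonsingular real projective plane curve of even degree is \emph{even} or \emph{odd} according to the parity of the number of ovals surrounding it. We choose the sign of the equation so that it is negative just inside the even ovals. It is then positive just inside the odd ovals.

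\begin{theorem}[Harnack, Petrovsky, Brugall\'e]\label{Thm: curves}\ 
\begin{enumerate}
\item The largest number of components of a nonsingular real plane curve of degree $m$ is $(m-1)(m-2)/2+1$.
\item There are nonsingular real plane curves of degree $2m$ with $\frac74m^2+o(m^2)$ even ovals and $\frac14m^2+o(m^2)$ odd ovals.
\end{enumerate}
\end{theorem}

Part (1) is \cite{Ha}. The count of even ovals in (2) is the main theorem of \cite{Br}. The count of odd ovals follows from (1) and from Petrovsky's inequality \cite{Pe}, by which the number of even ovals exceeds the number of odd ovals by at most $\frac32m(m-1)+1$.

Let $a(x,y)$ define a nonsingular projective curve of even degree at most $2N$. All but $O(N)$ of its ovals lie in $(\RR^*)^2$, together with the discs they bound. Let $A=C$ be the square of a monomial, and let $B=Ma$ for a large generic constant $M>0$. Then
\[
\{\Delta\le0\}=\{|a/A|\le2/M\},
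\]
and $\Delta$ is regular. Each oval in $(\RR^*)^2$ is the core of a thin annulus which is a hole. The region immediately inside the oval contains an island. Lemma \ref{Lem: quadratic} gives the following two examples.

\begin{example}\label{Ex: O}
Let $a$ define a curve of degree $2N$ as in Theorem \ref{Thm: curves}(1). Put $B_O=Ma$ and
\[
G_O=y^{2N}+B_O\,u+y^{2N}u^2 .
\]
This is the polynomial $uG$ for $A=C=y^{2N}$. There are $2N^2-O(N)$ ovals, and every island gives a negative region. Hence
\begin{equation}\label{Eq: vO}
v(G_O)\ge(2,2,0)\,N^2-O(N).
\end{equation}
\end{example}

\begin{example}\label{Ex: Brugalle}
Let $a$ define a curve of degree $N-2$ as in Theorem \ref{Thm: curves}(2), and put $G'=u^{-1}+Ma+u$. Even ovals give negative regions and odd ovals give positive regions. Hence
\[
v(G')\ge\big(\tfrac12,\tfrac7{16},\tfrac1{16}\big)N^2-o(N^2).
\]
\end{example}

\subsection{A join of height two}

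We come to the piece on which the construction rests. Its Newton polytope is the join of two segments of length $2N$ at lattice distance two. It has normalized volume $8N^2$.

\begin{proposition}\label{Prop: T}
There is a regular Laurent polynomial
\[
G_T=A_T(x)\,u^{-1}+B_T(x,y)+C_T(y)\,u,
\]
with $A_T$ and $C_T$ of degree $2N$ and $B_T$ of degree $N$ in each variable, such that
\begin{equation}\label{Eq: vT}
v(G_T)\ge(3,1,0)\,N^2-O(N).
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda>1$ put
\[
\beta(x)=\prod_{i=1}^N(x-\lambda^{2i}),\qquad
\sigma(x)=\prod_{i=1}^{N-1}(x+\lambda^{2i+1}),\qquad
p=\tfrac12\beta^2-\lambda^{2N+1/2}\,x\,\sigma^2,
\]
and let $\rho=p/\beta^2$. Then $\rho<\frac12$ for $x>0$ and $\rho\ge\frac12$ for $x<0$. At the roots of $\sigma$ we have $\rho=\frac12$. At the roots of $\beta$ we have $p<0$, and there we set $\rho=-\infty$.

Keep $N$ fixed and let $\lambda\to\infty$. Comparing the leading terms of the factors gives
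\begin{align*}
|\sigma/\beta|(-\lambda^{2i})&\sim\tfrac12\lambda^{-N-i}&&(1\le i\le N),\\
|\sigma/\beta|(\lambda^{2i+1})&\sim2\lambda^{-N-i-1}&&(1\le i\le N-1).
\end{align*}
Hence $\rho(-\lambda^{2i})\sim\frac14\lambda^{1/2}$ and $\rho(\lambda^{2i+1})\to\frac12$. We fix $\lambda$ so large that the former values exceed $4$ and the latter exceed $\frac14$.

For $2\le i\le N-1$ consider the intervals $I_i=[\lambda^{2i-1},\lambda^{2i+1}]$ and $J_i=[\lambda^{2i},\lambda^{2i+2}]$. We call $\lambda^{2i}$ and $\lambda^{2i+1}$ their centres, and likewise for $-I_i$ and $-J_i$. The values of $\rho$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 &\text{on the interval}&\text{at both ends}&\text{at the centre}\\\hline
I_i&<\frac12&>\frac14&-\infty\\
J_i&<\frac12&-\infty&>\frac14\\
-I_i&\ge\frac12&=\frac12&>4\\
-J_i&\ge\frac12&>4&=\frac12
\end{array}
\]

Take $A=p(x)$, $B=-2\beta(x)\beta(y)$ and $C=p(y)$. Then
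\[
\Delta=4\beta(x)^2\beta(y)^2-4p(x)p(y)
\]
has the sign of $1-\rho(x)\rho(y)$. This remains true when one of the two factors is $-\infty$ and the other is nonzero.

By the table, on each of the rectangles
\[
I_i\times I_j,\qquad J_i\times(-I_j),\qquad(-I_i)\times J_j
\]
we have $\rho(x)\rho(y)<1$ on the boundary and $\rho(x)\rho(y)>1$ at the centre. So each of these $3(N-2)^2$ rectangles contains a hole in its interior. The interiors are pairwise disjoint.

On $(-J_i)\times(-J_j)$ we have $\rho(x)\rho(y)>2$ on the boundary and $\rho(x)\rho(y)=\frac14$ at the centre. So each of these $(N-2)^2$ rectangles contains an island in its interior. On the negative half-line $p$ is positive and $\beta$ has constant sign. Therefore $A>0$, $C>0$ and $B<0$ on all of these rectangles.

These strict inequalities persist when we add small constants to $A$, $B$ and $C$. For generic constants the three polynomials have no common zero. By Sard's theorem the surface $\widehat Z$ is then nonsingular, so $\Delta$ is regular. Let $A_T,B_T,C_T$ be the resulting polynomials and apply Lemma \ref{Lem: quadratic}.
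\end{proof}

\subsection{A join of height one}

\begin{lemma}\label{Lem: join}
Let $p$ and $r$ be polynomials in one variable of degrees $m,n\le2N$, all of whose roots are simple and positive. Then $F=p(x)+u\,r(y)$ is regular and $g(F)\ge mn/2-O(N)$.
\end{lemma}

\begin{proof}
A singular point would satisfy $r=p=p'=0$, which is impossible. Choose a compact interval $I\subset(0,\infty)$ containing all roots in its interior. For small generic $\epsilon>0$ let
\[
S=Z(F)\cap\big(I\times I\times[\epsilon,1/\epsilon]\big).
\]
This is a compact surface with corners.

The interior critical points of $u|_S$ are the points with $p'(x)=r'(y)=0$ and $p(x)r(y)<0$. The critical values of $p$ alternate in sign, and so do those of $r$. Hence there are $mn/2+O(N)$ such points. At each of them $pp''<0$ and $rr''<0$, so $p''r''<0$ and the point is a nondegenerate saddle.

The face $u=\epsilon$ meets $S$ in $m$ arcs and the face $u=1/\epsilon$ in $n$ arcs. On each of the four lateral faces, $S$ is part of the graph of a rational function of degree at most $2N$. This part consists of $O(N)$ arcs, on which $u$ has $O(N)$ critical points, all nondegenerate. Thus $\partial S$ has $O(N)$ components, and Morse theory gives $\chi(S)=-mn/2+O(N)$.

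Twice the genus of $S$ equals $2b_0(S)-b_0(\partial S)-\chi(S)$. So the genus is at least $mn/4-O(N)$. Replacing $r$ by $-r$ gives the same amount in the region $u<0$.
\end{proof}

\begin{proposition}\label{Prop: W}
There is a regular Laurent polynomial
\[
G_W=A_W(x)\,u^{-1}+B_W(x,y)+C_W\,u,
\]
with $\deg A_W\le2N$, with $B_W$ of total degree at most $N$ and with $C_W$ constant, such that
\begin{equation}\label{Eq: vW}
v(G_W)\ge\big(\tfrac32,\tfrac7{16},\tfrac1{16}\big)N^2-o(N^2).
\end{equation}
\end{proposition}

\begin{proof}
Take $p$ and $r$ as in Lemma \ref{Lem: join}, of degrees $2N-1$ and $N$, and put
\[
G''=x\,p(x)\,u^{-1}+x^Nr(y/x).
\]
In the coordinates $(x,\,y/x,\,x^{N-1}u)$ its zero set is the surface of that lemma. So $g(G'')\ge N^2-O(N)$.

Write $(a,b,z)$ for the exponent of $x^ay^bu^z$. The affine function
\[
\ell(a,b,z)=a+b-\big(N-\tfrac12\big)(z+1)-\tfrac14
\]
is positive on the exponents of $G''$. It is negative on the exponents of the polynomial $G'$ from Example \ref{Ex: Brugalle}. Give the terms of $G'$ and $G''$ the weights $\max(0,\ell)$. The truncations for the affine functions $0$ and $\ell$ are $G'$ and $G''$, and Proposition \ref{Prop: patchworking} applies.
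\end{proof}

\section{The topology of the degeneration}\label{Sect: degeneration}

\subsection{Stacking the layers}

We first assemble the three pieces in a prism over the triangle
\[
P=\{(a,b)\in\RR^2\mid a\ge0,\ b\ge0,\ a+b\le2N\}.
\]
The pieces need not agree on common faces. To avoid this difficulty we move them apart by bounded translations. The translations are even, so they do not affect any signs.

\begin{construction}\label{Constr: layers}
For $z\in\ZZ$ define a convex function on $P$ by
\[
\nu_z(a,b)=\begin{cases}
2b,&z\equiv1\pmod4,\\
\max(a-N,0)+\max(b-N,0),&z\text{ even},\\
2a,&z\equiv3\pmod4.
\end{cases}
\]
Note that $\nu_{z+2}(a,b)=\nu_z(b,a)$. Let
\[
\Gamma=\{(0,0),\ (0,1),\ (0,2),\ (1,0),\ (2,0)\}.
\]
For $\gamma\in\Gamma$ put
\[
\mu_\gamma(z)=\min_{m\in P}\big(\nu_z(m)-\langle\gamma,m\rangle\big).
\]
The following table defines polynomials $f_{\gamma,z}(x,y)$ and lists the values of $\mu_\gamma$.
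\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{f_{\gamma,z}}&\multicolumn{3}{c}{\mu_\gamma(z)}\\
\gamma&z\equiv1&z\text{ even}&z\equiv3&z\equiv1&z\text{ even}&z\equiv3\\\hline
(0,0)&A_T&B_T&C_T&0&0&0\\
(0,1)&A_W&y^NB_W&C_Wy^{2N}&0&-N&-2N\\
(0,2)&B_O&y^{2N}&0&0&-3N&-4N
\end{array}
\]
For $i=1,2$ we set $f_{(i,0),z}(x,y)=f_{(0,i),z+2}(y,x)$, and we have $\mu_{(i,0)}(z)=\mu_{(0,i)}(z+2)$. By the degree bounds of \S\ref{Sect: pieces}, every exponent $m$ of $f_{\gamma,z}$ lies in $P$ and satisfies
\begin{equation}\label{Eq: support}
\nu_z(m)-\langle\gamma,m\rangle=\mu_\gamma(z).
\end{equation}

Choose $\psi\colon\ZZ\to\ZZ$ whose second difference $\psi(z-1)-2\psi(z)+\psi(z+1)$ is $6N$ for odd $z$ and $0$ for even $z$. The second differences of $\mu_\gamma+\psi$ are
\begin{equation}\label{Eq: second differences}
\begin{array}{c|ccc}
\gamma&z\equiv1&z\text{ even}&z\equiv3\\\hline
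(0,0)&6N&0&6N\\
(0,1)&4N&0&8N\\
(0,2)&0&2N&8N
\end{array}
\end{equation}
For $\gamma=(i,0)$ they are those of $(0,i)$ with the two odd columns exchanged. In particular each function $\mu_\gamma+\psi$ is convex, and its second difference never vanishes at two consecutive integers.
\end{construction}

\begin{proposition}\label{Prop: prism}
Fix a positive multiple $H$ of $4$. For every even $N\ge4$ there is a regular polynomial $F_{N,H}$, of total degree at most $2N+4$ in $x,y$ and of degree at most $H+1$ in $u$, such that
\[
v(F_{N,H})\ge H\,\big(1,\tfrac{31}{64},\tfrac1{64}\big)(2N)^2-o(N^2).
\]
\end{proposition}

\begin{proof}
We apply Proposition \ref{Prop: patchworking} to all terms of the polynomials
\[
x^{2\gamma_1}y^{2\gamma_2}u^zf_{\gamma,z}(x,y),\qquad\gamma\in\Gamma,\quad0\le z\le H+1.
\]
The term coming from the exponent $m$ of $f_{\gamma,z}$ has exponent $(m+2\gamma,z)$. We give it the weight $\nu_z(m)+\psi(z)+|\gamma|^2$.

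Let $\gamma'\in\Gamma$ and $1\le z_0\le H$ be such that the second difference of $\mu_{\gamma'}+\psi$ vanishes at $z_0$. Let $\Lambda$ be the affine function of $z$ that agrees with $\mu_{\gamma'}+\psi$ at $z_0-1$, $z_0$ and $z_0+1$. By \eqref{Eq: second differences}, it is strictly smaller at all other integers. Put
\[
\ell_{\gamma',z_0}(m,z)=\langle\gamma',m\rangle-|\gamma'|^2+\Lambda(z).
\]
These functions have distinct linear parts. The weight of a term exceeds the value of $\ell_{\gamma',z_0}$ on its exponent by
\[
\big(\nu_z(m)-\langle\gamma',m\rangle-\mu_{\gamma'}(z)\big)
+\big(\mu_{\gamma'}(z)+\psi(z)-\Lambda(z)\big)+|\gamma-\gamma'|^2 .
\]
All three summands are nonnegative. By \eqref{Eq: support}, the sum vanishes exactly when $\gamma=\gamma'$ and $|z-z_0|\le1$.

Up to the square of a monomial, the truncations are therefore
\begin{align*}
&u^{z_0}\,G_T(x,y,u^{\pm1})&&\text{for }\gamma'=(0,0),\ z_0\text{ even},\\
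&y^Nu^{z_0}\,G_W(x,y,y^Nu^{\pm1})&&\text{for }\gamma'=(0,1),\ z_0\text{ even},\\
&u^{z_0-1}\,G_O(x,y,u)&&\text{for }\gamma'=(0,2),\ z_0\equiv1\pmod4.
\end{align*}
Here the sign is $+$ for $z_0\equiv2$ and $-$ for $z_0\equiv0\pmod4$. The last two truncations also occur with $x$ and $y$ exchanged: for $\gamma'=(1,0)$ with $z_0$ even, and for $\gamma'=(2,0)$ with $z_0\equiv3\pmod4$.

Since $N$ is even, all the displayed monomial factors are squares. So every four consecutive values of $z_0$ contribute $2v(G_T)+4v(G_W)+2v(G_O)$. By \eqref{Eq: vO}, \eqref{Eq: vT} and \eqref{Eq: vW} this is at least
\[
\big(16,\tfrac{31}4,\tfrac14\big)N^2-o(N^2).\qedhere
\]
\end{proof}

\subsection{Surfaces and double solids}

\begin{theorem}\label{Thm: surfaces}
For even $d$ there are nonsingular real surfaces $X=\{f=0\}\subset\PP^3$ of degree $d$ with $b_*(\RR X)=d^3+o(d^3)$ and
\[
b_0(\{f\le0\})=\tfrac{31}{192}\,d^3+o(d^3),\qquad
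b_0(\{f\ge0\})=\tfrac{1}{192}\,d^3+o(d^3).
\]
\end{theorem}

\begin{proof}
Fix $H$ as in Proposition \ref{Prop: prism}. For $j\ge0$ let $N_j$ be the largest even integer with
\[
2N_j+4+(j+1)(H+2)\le d.
\]
For those $j$ with $N_j\ge4$, consider the polynomials $u^{j(H+2)}F_{N_j,H}$. They have degree at most $d$, and the factor $u^{j(H+2)}$ is a square.

Weight their terms by a convex piecewise affine function of the exponent of $u$, with breaks exactly at the points $j(H+2)-\frac12$. The truncations for its affine pieces are the given polynomials. Moreover
\[
\sum_j(2N_j)^2=\frac{d^3}{3(H+2)}+O(d^2).
\]
Proposition \ref{Prop: patchworking} thus gives a regular polynomial $F$ of degree at most $d$ with
\[
v(F)\ge\frac H{H+2}\,\big(\tfrac13,\tfrac{31}{192},\tfrac1{192}\big)d^3-o(d^3).
\]
Letting $H$ grow slowly with $d$ removes the factor $H/(H+2)$.

Homogenize $F$ in degree $d$ and perturb it to a form $f$ that defines a nonsingular surface $X$. Since $v(F)$ is carried by a compact set,
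\begin{equation}\label{Eq: three bounds}
b_1(\RR X)\ge2g(F),\qquad b_0(\{f\le0\})\ge c_-(F),\qquad b_0(\{f\ge0\})\ge c_+(F).
\end{equation}
The complementary regions and the components of $\RR X$ are the vertices and edges of a connected graph. Hence
\[
b_*(\RR X)\ge b_1(\RR X)+2b_0(\{f\le0\})+2b_0(\{f\ge0\})-2\ge d^3-o(d^3).
\]
On the other hand $b_*(\RR X)\le b_*(\CC X)=d^3-4d^2+6d$. So all the lower bounds obtained from \eqref{Eq: three bounds} are equalities up to $o(d^3)$.
\end{proof}

\begin{theorem}\label{Thm: double solids}
There are nonsingular real double solids $Y$, branched in degree $2k$, with
\[
b_1(\RR Y)=\tfrac{95}{24}\,k^3+o(k^3),\qquad b_0(\RR Y)=\tfrac1{24}\,k^3+o(k^3).
\]
In particular $95/24\le\delta_{1,3}\le4$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{Lem: double solid} to the surfaces of Theorem \ref{Thm: surfaces} with $d=2k$. This gives the value of $b_0(\RR Y)$ and the inequality $b_1(\RR Y)\ge(4-\frac1{24})k^3-o(k^3)$. The upper bounds follow from
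\[
2b_0(\RR Y)+2b_1(\RR Y)\le b_*(\CC Y)=8k^3+O(k^2).\qedhere
\]
\end{proof}

\begin{remark}\label{Rem: comparison}
In the layered construction of \cite{IV,Ar}, the odd layers behave as in Example \ref{Ex: O} and the even layers as in Example \ref{Ex: Brugalle}. With Harnack's curves in the even layers, $1/8$ of all regions are positive, and one obtains the Hodge coefficient $23/6$. With Brugall\'e's curves the proportion is $1/16$, and one obtains $47/12$.

In Construction \ref{Constr: layers} the polynomial $B_T$ occupies the square $[0,N]^2$, which is half of $P$. This halves the proportion again. To leading order, the remaining positive regions all come from the odd ovals in Example \ref{Ex: Brugalle}. We do not know how to remove them.
\end{remark}

\section{Real hypersurfaces in \texorpdfstring{$\PP^4$}{P4}}\label{Sect: P4}

\subsection{Doubled hypersurfaces}

For a smooth semi-algebraic manifold $M$ of dimension $m$, let $e_i(M)$ be the rank of the intersection pairing between $H_i(M)$ and $H_{m-i}(M)$. Put
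\[
E(M)=\sum_ie_i(M)s^i.
\]
This polynomial is carried by a compact subset of $M$. It is multiplicative under products, and $E(M)\ge\sum_jE(M_j)$ for disjoint open subsets $M_j\subset M$.

If $M$ is closed, then $e_i(M)=b_i(M)$. If in addition $L\subset M$ is closed and semi-algebraic, the cokernel of $H_i(M\setminus L)\to H_i(M)$ embeds in $H^{m-i}(L)$. Therefore
\begin{equation}\label{Eq: removal}
e_i(M\setminus L)\ge b_i(M)-2b_*(L).
\end{equation}
For a regular polynomial $q$ in $n$ variables we write $Y(q)=\{w^2=q\}\subset(\RR^*)^n\times\RR$.

\begin{proposition}[cf.\ \cite{Bi}]\label{Prop: doubling}
For $1\le l\le n$, let $h_l$ be a regular polynomial of degree at most $k$ in $l$ variables. Let $q_l$ be a regular polynomial of degree at most $2k$ in $n-l$ variables, with $q_n=1$. Then there is a regular polynomial $F$ of degree at most $2k+4n^2$ in $n$ variables such that
\[
E(Z(F))\ge\sum_{l=1}^nE(Z(h_l))\,E(Y(q_l)).
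\]
\end{proposition}

\begin{proof}
With $x_0=1$, define polynomials in $x_1,\dots,x_n$ by
\[
\tilde h_l=x_l^k\,h_l\Big(\frac{x_0}{x_l},\dots,\frac{x_{l-1}}{x_l}\Big),\qquad
\tilde q_l=x_l^{2k}\,q_l\Big(\frac{x_{l+1}}{x_l},\dots,\frac{x_n}{x_l}\Big).
\]
The ratios $x_i/x_l$ with $i\ne l$ are coordinates on the torus. So $\{\tilde h_l=0,\ w^2=\tilde q_l\}$ is a transverse intersection, diffeomorphic to $Z(h_l)\times Y(q_l)$.

Let $\gamma_l\in\ZZ^n$ have $i$-th coordinate $-\max(i-l,0)$, and let $\omega=(-1,\dots,-n)$. For $1\le j\le n$ we have
\begin{align*}
-\langle\gamma_j,m\rangle&\ge0&&\text{for the exponents $m$ of }\tilde h_l,\\
\langle\omega-\gamma_j,m\rangle=-\textstyle\sum_i\min(i,j)\,m_i&\ge-2kj&&\text{for the exponents $m$ of }\tilde q_l.
\end{align*}
Both are equalities when $j=l$. Consider the polynomials
\begin{align*}
h^t&=(x_1\cdots x_n)^{2n}\sum_lt^{|\gamma_l|^2}x^{2\gamma_l}\,\tilde h_l(x),\\
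q^t&=(x_1\cdots x_n)^{2n}\sum_lt^{|\gamma_l|^2}x^{2\gamma_l}\,\tilde q_l(t^\omega x).
\end{align*}

Substitute $t^{-\gamma_j}x$ for $x$. Up to a constant depending only on $j$, the exponent of $t$ in a term becomes $|\gamma_l-\gamma_j|^2$ plus the left hand side of the corresponding inequality above. After division by suitable powers of $t$, the two polynomials therefore tend to $\tilde h_j$ and $\tilde q_j$, multiplied by the square of a monomial.

As in Proposition \ref{Prop: patchworking}, for small $t$ the set $\{h^t=0,\ w^2=q^t\}$ contains disjoint copies of prescribed compact parts of the manifolds $Z(h_j)\times Y(q_j)$. The intersection is transverse along these copies. Fix such a $t$. For small $\epsilon>0$ the same holds for $\{h^t=\epsilon w,\ w^2=q^t\}$, which projects isomorphically to the zero set of $(h^t)^2-\epsilon^2q^t$. Let $F$ be a regular small perturbation of this polynomial.
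\end{proof}

\subsection{The first Betti number}

\begin{theorem}\label{Thm: P4}
We have $23/48\le\zeta_{1,4}\le1/2$.
\end{theorem}

\begin{proof}
We first collect the inputs of Proposition \ref{Prop: doubling}. The table gives lower bounds for the leading coefficient in $k$, for suitable $h$ of degree $k$ and $q$ of degree $2k$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\text{number of variables}&1&2&3\\\hline
E(Z(h))&1&\frac12(1+s)&\\
E(Y(q))&1+s&\frac14+\frac72s&\frac{95}{24}s
\end{array}
\]
In one variable we take polynomials with simple positive roots. In two variables we take $h$ from Theorem \ref{Thm: curves}(1) and $q$ from Theorem \ref{Thm: curves}(2). The real double plane of $q$ has one component for each odd oval and one more, so $b_0=\frac14k^2+o(k^2)$. Smith's inequality for $w\mapsto-w$ gives $b_*\ge4k^2-o(k^2)$, and hence $b_1\ge\frac72k^2-o(k^2)$. In three variables we use Theorem \ref{Thm: double solids}.

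In each case we choose generic projective coordinates. By the Smith--Thom inequality and Mayer--Vietoris, the part of the real locus over the coordinate hyperplanes then has total Betti number of lower order. So \eqref{Eq: removal} gives the entries of the table.

Define
\[
\theta_3=\liminf_{k\to\infty}\frac{\max\,(e_0+e_1)(Z(h))}{k^3},\qquad
\theta_4=\liminf_{k\to\infty}\frac{\max e_1(Z(h))}{k^4}.
\]
Here $h$ runs over regular polynomials of degree at most $k$, in three and in four variables respectively. Any such $h$ can be homogenized in degree $k$ and perturbed to define a nonsingular hypersurface $X$ with $b_i(\RR X)\ge e_i(Z(h))$. Hence both numbers are finite, and $\zeta_{1,4}\ge\theta_4$.

Apply Proposition \ref{Prop: doubling} with $n=3$, noting that $Y(1)$ consists of two points. Adding the coefficients of $1$ and $s$ gives
\[
8\theta_3\ge\big(\tfrac14+\tfrac72\big)+\big(\tfrac12+1\big)+2\theta_3,
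\]
so $\theta_3\ge\frac78$. This step recovers the surfaces of \cite{Bi,Br}.

Now apply it with $n=4$ and take the coefficient of $s$. The terms $l=1,2,3,4$ give
\[
16\theta_4\ge\tfrac{95}{24}+\tfrac12\big(\tfrac14+\tfrac72\big)+\theta_3+2\theta_4\ge\tfrac{161}{24}+2\theta_4 .
\]
Thus $\theta_4\ge\frac{23}{48}$. The upper bound is \eqref{Eq: upper bounds}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ar]{Ar} C.~Arnal: \emph{Patchworking real algebraic hypersurfaces with asymptotically large Betti numbers}, J.~Topol.~\textbf{15} (2022).

\bibitem[Bi]{Bi} F.~Bihan: \emph{Asymptotiques de nombres de Betti d'hypersurfaces projectives r\'eelles}, arXiv:math/0312259.

\bibitem[Br]{Br} E.~Brugall\'e: \emph{Real plane algebraic curves with asymptotically maximal number of even ovals}, Duke Math.~J.~\textbf{131} (2006), 575--587.

\bibitem[DK]{DK} A.~Degtyarev, V.~Kharlamov: \emph{Topological properties of real algebraic varieties: Rokhlin's way}, Russian Math.\ Surveys~\textbf{55} (2000), 735--814.

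\bibitem[De]{De} A.~Demory: \emph{Four families of maximal real algebraic hypersurfaces in the four-dimensional projective space}, arXiv:2310.18086.

\bibitem[Ha]{Ha} A.~Harnack: \emph{\"Uber die Vieltheiligkeit der ebenen algebraischen Curven}, Math.\ Ann.~\textbf{10} (1876), 189--198.

\bibitem[It]{It} I.~Itenberg: \emph{Topology of real algebraic $T$-surfaces}, Rev.\ Mat.\ Univ.\ Complut.\ Madrid~\textbf{10} (1997), 131--152.

\bibitem[IV]{IV} I.~Itenberg, O.~Viro: \emph{Asymptotically maximal real algebraic hypersurfaces of projective space}, Proceedings of G\"okova Geometry-Topology Conference 2006, 91--105.

\bibitem[KR]{KR} V.~Kharlamov, R.~R\u asdeaconu: \emph{Lower bounds for the Smith--Thom deficiency of Hilbert squares}, arXiv:2608.12644.

\bibitem[Pe]{Pe} I.~Petrowsky: \emph{On the topology of real plane algebraic curves}, Ann.\ of Math.~\textbf{39} (1938), 189--209.

\bibitem[Re]{Re} A.~Renaudineau: \emph{Real algebraic surfaces with many handles in $(\CC\PP^1)^3$}, arXiv:1511.02261.

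\bibitem[RS]{RS} A.~Renaudineau, K.~Shaw: \emph{Bounding the Betti numbers of real hypersurfaces near the tropical limit}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.~\textbf{56} (2023).

\bibitem[V1]{V1} O.~Viro: \emph{Construction of multicomponent real algebraic surfaces}, Soviet Math.\ Dokl.~\textbf{20} (1979), 991--995.

\bibitem[V2]{V2} O.~Viro: \emph{Patchworking real algebraic varieties}, arXiv:math/0611382.

\end{thebibliography}

\end{document}
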